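\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\def\J{{\mathcal{J}}}
\def\Z{{\mathbb{Z}}}
\def\Q{{\mathbb{Q}}}
\def\R{{\mathbb{R}}}
\def\C{{\mathbb{C}}}
\def\a{{\mathfrak{a}}}
\def\n{{\mathfrak{n}}}
\def\ord{\mathop{\mathrm{ord}}\nolimits}

\begin{document}
\title[Multiplier ideals of polynomials with few additions]{Algorithms for multiplier ideals of polynomials with few additions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For polynomials built with a fixed number of additions, we reduce membership in multiplier ideals to boundedly many linear programs and solvability tests for sparse systems, in time polynomial in the logarithm of the degree.
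We carry out the tests in polynomial time for general coefficients in any dimension, and for all sparse ideals over $\Q$ at the origin of the plane.
No non-degeneracy is assumed.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $\a$ be a non-zero ideal of $\C[x_1,\dots,x_n]$, and let $\pi:\widetilde X\to X=\C^n$ be a log resolution with $\a\mathcal{O}_{\widetilde X}=\mathcal{O}_{\widetilde X}(-F)$.
The multiplier ideals
\[
\J(\a^c)=\pi_*\mathcal{O}_{\widetilde X}(K_{\widetilde X/X}-\lfloor cF\rfloor),\qquad c\ge 0,
\]
decrease with $c$. For each polynomial $g\neq 0$ there is a threshold $c(\a;g)$ such that $g\in\J(\a^c)$ exactly when $c<c(\a;g)$.
We write $c_0(\a;g)$ for the corresponding threshold in the local ring at the origin.
For $g=1$ these are the log canonical thresholds.

Two kinds of algorithms are known for these numbers.
Shibuta \cite{S}, followed by Berkesch--Leykin \cite{BL}, treats arbitrary ideals by Gr\"obner bases in Weyl algebras.
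For special ideals one can instead solve linear programs whose entries are the exponents, so that a large degree costs very little.
This was done by Howald \cite{H1}, \cite{H2} for monomial ideals and non-degenerate polynomials, and by Shibuta--Takagi \cite{ST} for many binomial ideals; Blanco--Encinas \cite{BE} gave a combinatorial procedure for all binomial ideals.

In this paper, we extend the second method to arbitrary ideals.
The parameter that replaces the degree is the number $k$ of additions needed to write down $g$ and the generators of $\a$; multiplications are free.
We show that $c(\a;g)$ and $c_0(\a;g)$ are minima of linear programs whose number depends only on $k$.
Each program counts if and only if a certain system with boundedly many terms has a solution (Theorem \ref{alg1}).
Thus, for bounded $k$, membership in multiplier ideals is polynomial-time equivalent to solvability of sparse systems.
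We obtain unconditional polynomial-time algorithms in two cases:
\begin{itemize}
\item[(i)] general coefficients, in any number of variables (Theorem \ref{alg2});
\item[(ii)] arbitrary polynomials over $\Q$ with $k$ terms in two variables, at the origin (Theorem \ref{alg3}).
\end{itemize}

The reduction rests on a monomialization in which the exponents are variables (Proposition \ref{mono}).
Its induction is the classical one by Tschirnhaus transformations, as in Bierstone--Milman \cite{BM}, and its conclusion resembles the cell decomposition of Denef and Pas \cite{Pa}.
That the number of additions should govern geometry is the theme of Risler \cite{R} and Khovanskii \cite{Kh} over $\R$; see Fuchs--Mantova--Zannier \cite{FMZ} for degree-free results over $\C$.

Case (ii) needs an arithmetic result as well: systems of equations and inequations in one variable with boundedly many terms can be decided in polynomial time (Theorem \ref{univariate}).
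With unboundedly many terms this problem is NP-hard \cite{Pl}.
The closest earlier algorithms, by Filaseta--Granville--Schinzel \cite{FGS} and Amoroso--Leroux--Sombra \cite{ALS}, treat the coefficients as constants, which we cannot do because our coefficients involve the exponents.
Like them, we follow the idea of Bombieri and Zannier of playing a bound for heights against Dobrowolski's theorem.
The dependence on the coefficients in that method was studied by Amoroso--Sombra--Zannier \cite{ASZ}.

There are two limitations.
For each $k$ the algorithms use a finite table, which we obtain by a Noetherian argument without a bound on its size.
Also, we do not prove polynomial time for special coefficients in all dimensions; by Remark \ref{converse} this would settle the solvability problem for sparse systems in several variables, for which \cite{ALS} has only conditional results.
The last section contains examples worked out by hand.

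\section{Preliminaries}
\subsection{Programs}
\begin{Definition}
A {\it $k$-program} is a sequence $z_1,\dots,z_k\in\C[x_1,\dots,x_n]$ given by
\[
z_j=M_{2j-1}+M_{2j},\qquad M_h=\alpha_h\,x^{a_h}\prod_{i<j}z_i^{b_{hi}}\quad(h=2j-1,\,2j),
\]
with $\alpha_h\in\C$, $a_h\in\Z_{\ge0}^n$, $b_{hi}\in\Z_{\ge0}$, and the convention $0^0=1$.
\end{Definition}
Throughout, $\a=\langle f_1,\dots,f_r\rangle$, and $f_1,\dots,f_r,g$ are non-zero members of a $k$-program.
Polynomials with $k$ terms in total are members of a $k$-program with all $b_{hi}\in\{0,1\}$, obtained by adding one term at a time.
In statements about running time, $k$ is fixed, the coefficients are rational, and all numbers, including the exponents, are written in binary.

By a {\it polyhedron} we mean a set $\Pi\subset\R^l$ defined by finitely many conditions $\lambda=0$, $\lambda\ge0$ or $\lambda\ge1$, where each $\lambda$ is a linear form with integer coefficients.
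If $\Pi\neq\emptyset$, replacing each $1$ by $0$ gives its recession cone $\Pi^\infty$.

We use polynomial-time algorithms for linear programming, for integer programming in a fixed number of variables \cite{L1}, and for factoring dense polynomials over $\Q$ in a fixed number of variables \cite{Ka}.

\subsection{Multiplier ideals and arcs}
Let $\pi$ be a log resolution of $\mathfrak b=x_1\cdots x_n\,g\,\a\,\langle x_1,\dots,x_n\rangle$ that is an isomorphism outside $V(\mathfrak b)$.
Let $E_i$ be the components of $\pi^{-1}V(\mathfrak b)$, and let $k_i$ be the coefficient of $E_i$ in $K_{\widetilde X/X}$. By the definition of $\J(\a^c)$,
\begin{equation}\label{threshold}
c(\a;g)=\min_i\frac{k_i+1+\ord_{E_i}g}{\ord_{E_i}\a}\in(0,\infty].
\end{equation}
The number $c_0(\a;g)$ is the same minimum over those $i$ with $0\in\pi(E_i)$.

An {\it arc} is an element of $\C[[t]]^n$. Put $\n=t\C[[t]]$.
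For a vector $e=(e_i)$ of non-negative integers, let $C_e$ be the image under $\pi$ of the set of arcs having contact order $e_i$ with $E_i$ for all $i$.
\begin{Theorem}[\cite{ELM}]\label{ELM}
A non-empty $C_e$ is a cylinder of codimension $\sum e_i(k_i+1)$. That is, for $M\gg0$ it is the preimage of a constructible subset of $(\C[t]/t^M)^n$ of this codimension.
The arcs along which $\mathfrak b$ has a given finite order form a finite union of sets $C_e$.
\end{Theorem}

\begin{Definition}
A {\it box} is a tuple $x\in\C[[t^{1/N},u_1,\dots,u_n]]^n$ such that each of
\[
\det(\partial x/\partial u),\quad x_1,\dots,x_n,\quad g(x),\quad f_1(x),\dots,f_r(x)
\]
is a unit times a power of $t$. We call the exponents $J$, $w_1,\dots,w_n$, $q$, $p_1,\dots,p_r$.

A {\it family of boxes} consists of an affine algebraic set $W$, a polyhedron $\Pi$, and tuples $x_y\in\C[W][[t^{1/N},u]]^n$ for the rational points $y\in\Pi$, where $N$ is the denominator of $y$.
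We require that $x_y$ be a box at every point of $W$, and that $J,q,p_i$ be fixed linear forms in $y$.
The {\it value} of the family is $\infty$ if $W$ or $\Pi$ is empty, and otherwise it is
\[
\inf\{J(y)+q(y)\mid y\in\Pi^\infty,\ p_i(y)\ge1\text{ for all }i\}.
\]
A {\it degenerate family} consists of the same data, with the sole requirement $\det(\partial x_y/\partial u)=0$.
In both cases, an arc {\it belongs} to the family if, after a substitution $t\mapsto st$ with $s\in\C^*$, it equals $x_y(\theta,u)$ for some integer point $y\in\Pi$, some $\theta\in W$ and some $u\in\n^n$.
\end{Definition}

\begin{Proposition}\label{boxes}
Suppose that finitely many families of boxes and degenerate families are given.\\
{\rm(i)} If every arc with non-zero coordinates belongs to one of them, then $c(\a;g)$ is the least value of the given families of boxes.\\
{\rm(ii)} If all $w_i$ are positive on all the boxes, and every arc in $(\n\setminus\{0\})^n$ belongs to one of the families, then the least value is $c_0(\a;g)$.
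\end{Proposition}
\begin{proof}
Write $c$ for the threshold in question.
Let $x\in\C[[t,u]]^n$ have Jacobian $t^J$ times a unit, or Jacobian zero, in which case we put $J=\infty$.
It induces a morphism $(\n/t^M)^n\to(\C[t]/t^M)^n$ whose differential is multiplication by the Jacobian matrix.
By the Smith normal form and generic smoothness, the image has dimension at most
\begin{equation}\label{rank}
n(M-1)-\min\{J,M-1\},
\end{equation}
with equality if $J<M$.

Consider a box with $p=\min p_i>0$, and view it as a set of arcs in the parameter $t^{1/N}$.
By (\ref{rank}), its truncations at high levels have codimension $n+NJ$.
It is covered by finitely many $C_e$ that meet it. By (\ref{threshold}) and Theorem \ref{ELM}, $c$ is finite and each of these has codimension at least $N(cp-q)$; in case (ii), note that $e_i>0$ forces $0\in\pi(E_i)$.
Hence $n+NJ\ge N(cp-q)$.
Since $N$ may be replaced by any multiple, $J+q\ge cp$.
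Applying this along half-lines in $\Pi$ shows that every value is at least $c$.

Conversely, assume $c<\infty$, and let $E_i$ attain the minimum that defines $c$.
Choose a point of $E_i$, lying over the origin in case (ii).
Let $e_i=\varrho\ge1$, let $e_j=1$ for the other divisors through this point, and let $e_j=0$ for the rest.
The arcs in $C_e$ have non-zero coordinates. In case (ii) they lie in $\n^n$, because $\pi^{-1}(0)$ is a union of divisors $E_j$.

For $M\gg0$, the truncation of $C_e$ is covered by the images of $\C^*\times W\times(\n/t^M)^n$, taken over the families and integer points $y$ that yield an arc of $C_e$.
These are countably many constructible sets and $\C$ is uncountable, so one of them has dimension at least that of the truncation.
By (\ref{rank}), it satisfies
\[
\min\{J,M-1\}\le\varrho(k_i+1)+O(1),
\]
with constants independent of $\varrho$ and $M$.
For large $M$ the family is therefore not degenerate, and we have found a box with
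\[
J+q\le\varrho(k_i+1+\ord_{E_i}g)+O(1),\qquad p\ge\varrho\ord_{E_i}\a.
\]
As $y/p\in\Pi^\infty$, the value of its family is at most $(J+q)/p$. Now let $\varrho\to\infty$.
\end{proof}

\subsection{Heights and roots of unity}
Let $h$ denote the absolute logarithmic Weil height. We recall two theorems.
\begin{Theorem}[Mann \cite{M}]\label{Mann}
Let $\sum c_i\zeta_i=0$ be a sum of at most $K$ terms, with $c_i\in\Q^*$ and $\zeta_i$ roots of unity, in which no proper non-empty subsum vanishes.
Then $(\zeta_i/\zeta_j)^{K!}=1$ for all $i,j$.
\end{Theorem}
\begin{Theorem}[Dobrowolski, in the explicit form of \cite{V}]\label{Dob}
If $\zeta\neq0$ is algebraic of degree $D$ and is not a root of unity, then $h(\zeta)\ge1/(2D\log^3(3D))$.
\end{Theorem}
The next lemma is a form of Lenstra's gap theorem \cite{L2}.
\begin{Lemma}\label{gap}
Let $P=P'+P''\in\Z[T^{\pm1}]$ have at most $K$ terms, with coefficients of absolute value at most $H$. Assume that each exponent of $P''$ exceeds each exponent of $P'$ by at least $\delta>0$.
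If $\zeta\ne0$ is algebraic, $P(\zeta)=0$ and $\delta h(\zeta)>\log(KH)$, then $P'(\zeta)=P''(\zeta)=0$.
\end{Lemma}
\begin{proof}
We may assume that the exponents of $P'$ are at most $0$ and those of $P''$ are at least $\delta$.
Then $\omega=P'(\zeta)=-P''(\zeta)$ satisfies $|\omega|_v\le C_v\min\{1,|\zeta|_v\}^\delta$ at every place $v$, where $C_v=KH$ if $v$ is archimedean and $C_v=1$ otherwise.
If $\omega\neq0$, the product formula gives $0\le\log(KH)-\delta h(\zeta)$.
\end{proof}

\section{Monomialization with variable exponents}
In this section, we monomialize power series that depend on parameters and on powers of $t$ with unspecified exponents.

\begin{Definition}
A {\it domain} is a triple $(Z,\Sigma,m)$, where $Z$ is a reduced affine scheme of finite type over $\Q$, $\Sigma$ is a non-empty polyhedron, and $m\ge0$.
Its {\it points} are the triples $(\theta,y,u)$ with $\theta\in Z(\C)$, $y$ an integer point of $\Sigma$, and $u\in\n^m$.

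A {\it function} on it is a collection of series, indexed by the rational points $y\in\Sigma$, of the form
\[
F_y=\widehat F(t^{\lambda_1(y)},\dots,t^{\lambda_e(y)},u),\qquad \widehat F\in\Q[Z][[Y_1,\dots,Y_e,u_1,\dots,u_m]].
\]
Here $\lambda_1,\dots,\lambda_e$ is any finite list of integer linear forms that are at least $1$ on $\Sigma$.
The {\it reduction} of $F$ is $\widehat F(0,u)$.
We call $F$ a {\it unit} if its constant term is invertible in $\Q[Z]$. We call it {\it monomial} if it is zero or $t^{\lambda(y)}$ times a unit, for an integer linear form $\lambda$.
\end{Definition}

\begin{Definition}
A {\it chart} of $(Z,\Sigma,m)$ is a domain $(Z',\Sigma',m)$ together with a morphism $Z'\to Z$, a coordinate projection $\Sigma'\to\Sigma$, and a substitution $u=\varphi(v)$.
Here $\varphi$ is an $m$-tuple of functions without constant term whose Jacobian determinant is monomial.
The chart is {\it degenerate} if this determinant is zero.
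A {\it covering} is a finite set of charts such that every point is the image of a point of one of them.
\end{Definition}
Functions, units and monomial functions pull back to functions of the same kind. Hence charts and coverings can be composed.
The following lemma is the source of the uniformity in the exponents.

\begin{Lemma}\label{content}
For every function $F$ there is a covering with $\varphi=\mathrm{id}$ on each chart of which either $F=0$, or $F=t^{\kappa(y)}F'$, where $\kappa$ is an integer linear form and $F'$ is a function whose reduction has the same finite order at all complex points of $Z'$.
\end{Lemma}
\begin{proof}
We use induction on $\dim\Sigma$, and then Noetherian induction on $Z$. We may assume that $Z$ is irreducible.
Identify linear forms that agree on $\Sigma$, and let $P$ be the monoid generated by $\lambda_1,\dots,\lambda_e$.
Evaluation at a point of $\Sigma$ shows that an element of $P$ is a sum of the $\lambda_i$ in only finitely many ways.
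So we can collect terms and write
\[
F=\sum_{\kappa\in S}t^{\kappa(y)}F_\kappa(u),\qquad S\subset P,\quad 0\neq F_\kappa\in\Q[Z][[u]].
\]
If $S$ is empty, then $F=0$.
Otherwise Dickson's lemma gives distinct $\kappa_1,\dots,\kappa_s\in S$ with $S\subset\bigcup(\kappa_i+P)$.
Assign each element of $S$ to one set $\kappa_i+P$ containing it, assigning $\kappa_i$ to $\kappa_i+P$.
We obtain $F=\sum_it^{\kappa_i}G_i$, where $G_i$ is a function with reduction $F_{\kappa_i}$.

The polyhedra $\Sigma\cap\{\kappa_i=\kappa_j\}$ with $i\ne j$ have smaller dimension, so the induction applies to them.
Every other integer point of $\Sigma$ lies in one of the polyhedra
\[
\Sigma_j=\Sigma\cap\{\kappa_i-\kappa_j\ge1\text{ for all }i\neq j\}.
\]
On $\Sigma_j$, the quotient $t^{-\kappa_j}F=G_j+\sum_{i\ne j}t^{\kappa_i-\kappa_j}G_i$ is a function with reduction $F_{\kappa_j}\neq0$.
These reductions have constant order on a dense affine open subset of $Z$, and the Noetherian induction applies to its complement.
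\end{proof}

\begin{Proposition}\label{mono}
Finitely many functions on a domain become monomial on all charts of a suitable covering.
\end{Proposition}
\begin{proof}
We use induction on $m$. By composing coverings, it suffices to treat one function $F$.
By Lemma \ref{content}, we may assume that its reduction has constant order $\mu$, and we use a second induction on $\mu$.
If $\mu=0$, as is the case when $m=0$, then $F$ is a unit.

Let $\mu>0$, and write $u=(u',u_m)$.
After stratifying $Z$ and making a rational linear change of $u$ on each stratum, the coefficient of $u_m^\mu$ in the reduction is invertible.
Weierstrass preparation over the $(Y,u')$-adically complete ring $\Q[Z][[Y,u']]$ gives
\[
F=(\text{unit})\cdot\sum_{i=0}^\mu c_i\,u_m^{\mu-i},\qquad c_0=1,
\]
where $c_1,\dots,c_\mu$ are functions of $u'$ without constant term.
Translating $u_m$ by $c_1/\mu$, we may assume that $c_1=0$.
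By the induction on $m$, we may pass to a covering that leaves $u_m$ unchanged and on which each non-zero $c_i$ equals $t^{\lambda_i(y)}U_i$, with $U_i$ a unit.

The points with $u_m=0$ are covered by the degenerate chart $u_m=0$. There $F$ is a unit times $c_\mu$, hence monomial.
For the other points, adjoin an invertible coordinate $\sigma$ to $Z$ and a coordinate $\rho\ge1$ to $\Sigma$, and substitute
\[
u_m=t^\rho(\sigma+v).
\]
The Jacobian is $t^\rho$.
Divide the polyhedron according to the set $I$ of indices $i$ with $c_i\neq0$ for which $\lambda_i+(\mu-i)\rho$ is least, requiring the other values to be larger by at least $1$. No integer point is lost.
On each piece, $F=t^\kappa F'$ for a linear form $\kappa$ and a function $F'$. At $u'=0$, the reduction of $F'$ is a unit times $Q(\sigma+v)$, where
\[
Q(T)=\sum_{i\in I}\varepsilon_iT^{\mu-i}
\]
and $\varepsilon_i$ is the constant term of $U_i$.
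At every complex point of the parameter space, $Q$ is a non-zero polynomial of degree at most $\mu$ without a term $T^{\mu-1}$.
Hence the non-zero number $\sigma$ is not a root of multiplicity $\mu$, and the reduction of $F'$ has order less than $\mu$ everywhere.
We stratify the parameter space by this order and apply the induction on $\mu$.
\end{proof}

\section{Algorithm for sparse systems in one variable}
We begin with an elementary bound for common roots.
It is modelled on the bounds of Corvaja--Zannier \cite{CZ} for greatest common divisors in function fields.
For $a\in\Z^N$, we write $|a|=\max|a_i|$ and $T^a=(T^{a_1},\dots,T^{a_N})$.

\begin{Lemma}\label{gcd}
Let $P,Q\in\C[Y_1,\dots,Y_N]$ be non-zero coprime polynomials of degree at most $E$, and let $L\ge2E$ be a positive integer.
Assume that $\langle v,a\rangle\neq0$ for all $v\in\Z^N$ with $0<|v|\le L$.
Then $P(T^a)$ and $Q(T^a)$ have at most $4^NN!\,E^2|a|/L$ common roots in $\C^*$.
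\end{Lemma}
\begin{proof}
Let $V_j$ be the space of polynomials of degree at most $j$, and put $n_j=\dim V_j=\binom{j+N}{N}$.
The substitution $Y=T^a$ is injective on $V_L$. Its image is spanned by $n_L$ powers of $T$, with exponents in $[-L|a|,L|a|]$.
Let $E_1=\deg P$ and $E_2=\deg Q$, and let $U$ be the image of $PV_{L-E_1}+QV_{L-E_2}$.
Since $P$ and $Q$ are coprime, the codimension of $U$ in the image of $V_L$ is
\[
\kappa=n_L-n_{L-E_1}-n_{L-E_2}+n_{L-E_1-E_2}\le E^2(2L)^{N-2}.
\]
Also $\dim U\ge n_{L-E_1}\ge(L/2)^N/N!$.

The non-zero elements of a finite-dimensional space $U'$ of Laurent polynomials have $\dim U'$ distinct highest exponents and $\dim U'$ distinct lowest exponents.
Let $\Delta(U')$ be the sum of the former minus the sum of the latter.
The elements whose exponents are all at most the $i$-th smallest highest exponent form a space of dimension $i$, which has $i$ distinct lowest exponents. Hence $\Delta(U')\ge0$.

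Let $R$ be the product of the factors $T-\zeta$ over the common roots $\zeta\in\C^*$.
It divides every element of $U$, so
\[
0\le\Delta(R^{-1}U)=\Delta(U)-\deg R\cdot\dim U.
\]
Each of the two sums defining $\Delta(U)$ omits exactly $\kappa$ of the $n_L$ available exponents. Hence $\Delta(U)\le2\kappa L|a|$, and the bound follows.
\end{proof}

\begin{Theorem}[Algorithm for sparse systems in one variable]\label{univariate}
Fix $K\ge2$. Given $P_1,\dots,P_r,Q\in\Z[T^{\pm1}]$ with at most $K$ terms in total, one can decide in deterministic polynomial time whether there is $\zeta\in\C^*$ with
\begin{equation}\label{system}
P_1(\zeta)=\dots=P_r(\zeta)=0,\qquad Q(\zeta)\neq0.
\end{equation}
\end{Theorem}
\begin{proof}
Apart from trivial cases, $Q\neq0$ and $P_1$ has at least two terms.
Let $e_1<e_2<\cdots$ be all the exponents that occur. Let $d$ be their greatest difference, and let $H$ be the largest absolute value of a coefficient.
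Call a number {\it small} if it is bounded by a polynomial in $\log d+\log H$ that depends only on $K$.

{\it Step 1. Roots of unity.}
Put $M=K!$.
The {\it pattern} of a root of unity $\zeta$ is the equivalence relation $\zeta^{M(e_i-e_j)}=1$ on the exponents, together with the values $\zeta^{e_i-e_j}$ for equivalent pairs.
By Theorem \ref{Mann}, one of our polynomials vanishes at $\zeta$ if and only if its part in each class does.
So the pattern determines whether (\ref{system}) holds, and there are boundedly many patterns.

A pattern satisfying (\ref{system}) contains an equivalent pair with some difference $\Delta>0$, because $P_1\ne0$. Then $\zeta=\exp(2\pi\sqrt{-1}\,m/(M\Delta))$ with $m\in\Z$.
An equivalent pair with difference $\Delta'$ and value $\exp(2\pi\sqrt{-1}\,j/M)$ imposes $\Delta'm-j\Delta=M\Delta m'$.
An inequivalent pair imposes $1\le\Delta'm-\Delta m'\le\Delta-1$.
Here $m'$ is a new integer unknown for each pair.
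So integer programming in bounded dimension decides whether the pattern occurs.

We fix a small prime $\ell$ that does not divide $M\prod_{i<j}(e_j-e_i)$.
By the above, every root of unity that is a root of $P_1$ has order prime to $\ell$.

{\it Step 2. Separation of scales.}
Put $\beta=\log(KH)$, and take a small integer $\Lambda\ge2K\beta\log^3(3d)$.
If $\zeta\ne0$ has degree $D\le d$ and is not a root of unity, Theorem \ref{Dob} gives
\begin{equation}\label{height}
h(\zeta)\ge K\beta/(\Lambda D).
\end{equation}
Call the numbers $e_{i+1}-e_i$ {\it gaps}. A gap $\delta$ is {\it admissible} if no gap lies in $(\delta,\Lambda\delta]$.
For such $\delta$, cut all the polynomials at the gaps larger than $\delta$, and call the non-zero parts {\it blocks}.
Let $S_\delta$ be the condition that all blocks of all the $P_i$ vanish and some block of $Q$ does not.
For $\zeta\in\C^*$ not a root of unity, we claim:
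\begin{itemize}
\item[(a)] if $\zeta$ satisfies $S_\delta$ with $\delta$ admissible, then it satisfies (\ref{system});
\item[(b)] if $\zeta$ satisfies (\ref{system}), then for some admissible $\delta$ it satisfies $S_\delta$ and has degree at least $\delta/\Lambda^{K+1}$.
\end{itemize}
In (a), $\zeta$ is a root of a block, so $D\le\min\{d,K\delta\}$ and $h(\zeta)\ge\beta/(\Lambda\delta)$.
All the gaps at which we cut exceed $\Lambda\delta$. Hence $Q(\zeta)\neq0$ by Lemma \ref{gap}.

In (b), some gap is at most $\beta/h(\zeta)$, since otherwise Lemma \ref{gap} would make each term of $P_1$ vanish.
Let $\delta_0$ be the largest such gap, and let $\delta$ be the least admissible gap with $\delta\ge\delta_0$.
Then $\delta\le\Lambda^K\delta_0$, and $S_\delta$ holds by Lemma \ref{gap}.
Comparing $h(\zeta)\le\beta\Lambda^K/\delta$ with (\ref{height}) gives the bound on the degree.

{\it Step 3. Removal of small relations.}
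Fix an admissible $\delta$, and let $a\in\Z^N$, $1\le N<K$, be the vector of the gaps that are at most $\delta$.
Each block is a power of $T$ times $G(T^a)$, for a polynomial $G\in\Z[Y_1,\dots,Y_N]$ that we call its {\it lift}.
We maintain a small integer $E$, initially $K$, such that the lifts have degree at most $E$ and $|a|\le E\delta$. Put
\[
\Theta=3\Lambda^{K+1}(E+1)^N,\qquad L=4^NN!\,\ell^2E^3\,\Theta.
\]
Search exhaustively for a primitive $v\in\Z^N$ with $|v|\le L$ and $\langle v,a\rangle=0$.
If there is one, complete it to a unimodular matrix with small entries.
This gives an integer $N\times(N-1)$ matrix $U$ with $a=Ua'$ for some $a'\in\Z^{N-1}$, such that $U$ and an integer left inverse of $U$ have small entries.
Substitute $Y_i=\prod_jY_j'^{\,U_{ij}}$ in the lifts and clear denominators. Replace $a$ by $a'$, update $N,E,\Theta,L$, and repeat.

This stops after fewer than $K$ rounds, so $E$ and $L$ remain small.
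At the end, Lemma \ref{gcd} shows that two non-zero coprime polynomials of degree at most $\ell E$ have at most $\delta/\Theta$ common roots in $\C^*$ after the substitution $Y=T^a$.

{\it Step 4. Factorization.}
Compute the greatest common divisor $G$ of the lifts of the blocks of $P_1,\dots,P_r$, and factor it over $\Q$.
Call an irreducible factor $R$ {\it good} if
\begin{itemize}
\item[(1)] the highest and lowest exponents of $R(T^a)$ differ by at least $\delta/\Lambda^{K+1}$;
\item[(2)] $R$ does not divide $R(Y_1^\ell,\dots,Y_N^\ell)$;
\item[(3)] some block of $Q$ has a lift that is not divisible by $R$.
\end{itemize}
Note that $R(T^a)\ne0$, as it divides a block. All this can be checked in polynomial time.

Suppose that $R$ is good.
The multiplicity of a non-zero root of $R(T^a)$ is less than the number of its terms, which is at most $(E+1)^N$.
By (1), there are at least $3\delta/\Theta$ distinct non-zero roots.
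If such a root $\zeta$ is a root of unity, then $\zeta^\ell$ is conjugate to $\zeta$ and is again a root. By (2), this happens for at most $\delta/\Theta$ roots.
At most $\delta/\Theta$ roots are roots of the block in (3).
Any remaining root satisfies $S_\delta$, hence (\ref{system}) by (a).

Conversely, let $\zeta$ and $\delta$ be as in (b), and suppose that $G(\zeta^a)\neq0$.
Then the quotients by $G$ of the lifts of the blocks of the $P_i$ vanish at $\zeta^a$ and at all its conjugates.
These quotients have no common factor, so two suitable linear combinations of them are coprime.
This is impossible, because $\zeta$ has more than $\delta/\Theta$ conjugates.
Hence $R(\zeta^a)=0$ for an irreducible factor $R$ of $G$.
It satisfies (1) by the bound on the degree of $\zeta$, and (3) by $S_\delta$.
If (2) failed, the finite set of roots of $R(T^a)$ would be stable under $\ell$-th powers, and $\zeta$ would be a root of unity. So $R$ is good.

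Therefore (\ref{system}) is solvable if and only if Step 1 finds a solution or there is a good factor for some admissible $\delta$.
\end{proof}

\begin{Remark}
Applying the theorem to a polynomial and its derivatives, one can decide in polynomial time whether an integer polynomial with a fixed number of terms has a multiple root, and find all multiplicities that occur.
\end{Remark}

\section{Algorithms for membership in multiplier ideals}
We first construct a table that depends only on $k$.

\begin{Definition}\label{table}
Start with the domain $(Z,\R^0,2k)$, where $Z$ is the affine space whose coordinates are the entries of a $2k\times2k$ matrix $\mathbf B$ and symbols $\mathbf b_{hi}$, indexed like the exponents $b_{hi}$ of a $k$-program.
For $j=1,\dots,k$ in turn, do the following on each chart obtained so far.

Let $u=\varphi(v)$ be the composite substitution. For $i<j$, we already have monomial functions
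\[
\mathbf z_i=\varepsilon_i\,t^{\lambda_i(y)}\exp(L_i),
\]
where $\varepsilon_i\in\Q[Z]$ is invertible and $L_i$ is a function without constant term; if $\mathbf z_i=0$, we set $\varepsilon_i$, $\lambda_i$ and $L_i$ equal to zero.
For $h=2j-1,2j$, adjoin a coordinate $\gamma_h$ to $Z$ and a coordinate $\eta_h$ to $\Sigma$, and separate the cases $\eta_h=0$ and $\eta_h\ge1$. Then
\[
\mathbf z_j=\sum_{h=2j-1}^{2j}\gamma_h\,t^{\eta_h}\exp\Bigl((\mathbf B\varphi)_h+\sum_{i<j}\mathbf b_{hi}L_i\Bigr)
\]
is a function. Make it monomial by Proposition \ref{mono}.

The finite set of charts obtained at the end is the {\it table} $\mathcal T_k$.
Of each chart, the algorithms use only finitely many data: the scheme $Z$ with its functions $\mathbf B,\mathbf b,\gamma_h,\varepsilon_i$, the polyhedron $\Sigma$ with its forms $\eta_h,\lambda_i$, and, if the chart is not degenerate, the form $\nu$ such that the Jacobian of $\varphi$ is $t^\nu$ times a unit.
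\end{Definition}

Let a $k$-program be given. We write $\lambda_{f_i}$ and $\lambda_g$ for the forms attached to its members $f_i$ and $g$.
Unused variables do not affect the thresholds, so we may assume that $n\ge2k$.
Let $A$ be the matrix with rows $a_1,\dots,a_{2k}$.

\begin{Theorem}[Algorithm for multiplier ideals 1]\label{alg1}
Choose $S\in\mathrm{GL}_n(\Q)$ such that $AS=(B\mid0)$, with $B$ a square matrix.
For each non-degenerate chart in $\mathcal T_k$ on which the $\mathbf z_j$ corresponding to $f_1,\dots,f_r,g$ are non-zero, do the following.\\
1. Let $W$ be the set of $(\xi,\theta)\in(\C^*)^n\times Z(\C)$ with
\[
\mathbf B(\theta)=B,\qquad \mathbf b_{hi}(\theta)=b_{hi},\qquad \gamma_h(\theta)=\alpha_h\,\xi^{a_h}\prod_i\varepsilon_i(\theta)^{b_{hi}}.
\]
2. Let $\Pi$ be the polyhedron of $(w,y)\in\R_{\ge0}^n\times\Sigma$ with
\[
\eta_h(y)=\langle a_h,w\rangle+\sum_ib_{hi}\lambda_i(y).
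\]
3. If $W$ and $\Pi$ are non-empty, compute
\[
\inf\Bigl\{\sum_iw_i+\nu(y)+\lambda_g(y)\ \Big|\ (w,y)\in\Pi^\infty,\ \lambda_{f_i}(y)\ge1\text{ for all }i\Bigr\}.
\]
Then the least number computed is $c(\a;g)$.
If the conditions $w_i\ge1$ are added in step 2, it is $c_0(\a;g)$.

Apart from the tests $W\neq\emptyset$, the algorithm takes polynomial time.
The number of tests and the number of terms in each are bounded in terms of $k$ alone.
\end{Theorem}
\begin{proof}
Define $W$ and $\Pi$ in the same way for all charts in $\mathcal T_k$.
For $(\xi,\theta)\in W$ and a rational point $(w,y)\in\Pi$, put
\begin{equation}\label{param}
x_i=\xi_i\,t^{w_i}\exp\bigl((S(\varphi(v),v'))_i\bigr),\qquad 1\le i\le n,
\end{equation}
where $v'$ consists of $n-2k$ further variables.
Then $x^{a_h}=\xi^{a_h}t^{\langle a_h,w\rangle}\exp((B\varphi)_h)$.
By the equations of $W$ and $\Pi$, induction on $j$ gives $z_j(x)=\mathbf z_j$.

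The Jacobian of (\ref{param}) with respect to $(v,v')$ is zero for a degenerate chart. Otherwise it is $t^{\sum w_i+\nu(y)}$ times a unit.
In the latter case the $x_i$ are algebraically independent, so $f_i(x)$ and $g(x)$ are non-zero.
Thus each chart with $W$ and $\Pi$ non-empty gives either a degenerate family, or a family of boxes whose value is computed in step 3.

Now take an arc $x$ with non-zero coordinates.
It has the form $x_i=\xi_it^{w_i}\exp((S(u,v'))_i)$ with $w\in\Z_{\ge0}^n$ and $(u,v')\in\n^n$.
Together with $B$ and the $b_{hi}$, the vector $u$ gives a point of the initial domain.
Suppose that we have lifted it to a point at which $\mathbf z_i=z_i(x)$ for $i<j$.
The equations in steps 1 and 2 then define complex numbers $\gamma_h$ and non-negative integers $\eta_h$ for $h=2j-1,2j$.
This gives a point of the enlarged domain at which $\mathbf z_j=z_j(x)$, and this point lifts to the next covering.
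Hence $x$ belongs to one of our families, and Proposition \ref{boxes} gives both formulas.

Steps 2 and 3 are linear programming.
In step 1, introduce an unknown for each $\varepsilon_i(\theta)$, and express $\xi\in(\C^*)^n$ by an equation $\xi_0\xi_1\cdots\xi_n=1$.
The resulting system has boundedly many terms.
\end{proof}

\begin{Remark}\label{converse}
(i) The tests cannot be avoided. The system $f_1=\dots=f_r=0$ has a solution if and only if $1\notin\J(\a^n)$.
Hence membership is decidable in polynomial time for every fixed $k$ if and only if the same is true of the solvability of systems with $k$ terms.\\
(ii) The linear programs do not involve the coefficients $\alpha_h$.
So for given exponents, the number of possible thresholds is bounded in terms of $k$ alone, and a list containing them is computable in polynomial time.\\
(iii) One cannot list generators of multiplier ideals within such time bounds. For example, $\J(\langle x^d,y^d\rangle)=\langle x,y\rangle^{d-1}$ needs $d$ generators.
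\end{Remark}

Members of a program with general coefficients may be degenerate with respect to their Newton polyhedra, because the same sum can be used many times and raised to high powers.
So the next theorem is not covered by \cite{H2}.

\begin{Theorem}[Algorithm for multiplier ideals 2]\label{alg2}
Given the exponents of a $k$-program in any number of variables, the thresholds $c(\a;g)$ and $c_0(\a;g)$ are constant for $\alpha$ in a dense Zariski open subset of $\C^{2k}$.
Their values there can be computed in deterministic polynomial time.
\end{Theorem}
\begin{proof}
For general $\alpha$, all the $\alpha_h$ and all the $z_j$ are non-zero.
So only charts on which every $\varepsilon_i$ is invertible can contribute in Theorem \ref{alg1}, and we may replace $Z$ by the open set $Z^\circ$ on which every $\gamma_h$ is non-zero.
Let $Z^\circ_{B,b}$ be the fibre of $(\mathbf B,\mathbf b)$ over $(B,b)$.
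Then $W\ne\emptyset$ if and only if $\alpha$ lies in the image of
\[
(\C^*)^n\times Z^\circ_{B,b}\longrightarrow(\C^*)^{2k},\qquad
(\xi,\theta)\longmapsto\Bigl(\gamma_h(\theta)\,\xi^{-a_h}\prod_i\varepsilon_i(\theta)^{-b_{hi}}\Bigr)_h.
\]
For general $\alpha$, this holds if and only if the map is dominant. The first assertion follows.

Stratify $Z^\circ$, independently of the input, so that each stratum is smooth over a locally closed subvariety of the space of pairs $(B,b)$.
The map is dominant if and only if its differential is surjective at some point of some stratum.
The matrices $A$ and $B$ have the same column space. So surjectivity at $\theta$ means that $\C^{2k}$ is spanned by the columns of $\mathbf B(\theta)$ and the image of the relative tangent space at $\theta$ under
\[
\Bigl(d\log\gamma_h-\sum_i\mathbf b_{hi}\,d\log\varepsilon_i\Bigr)_h.
\]
This is an open condition on the stratum, and it does not involve the input.
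By Chevalley's theorem, the map is dominant exactly when $(B,b)$ lies in a fixed constructible set defined over $\Q$.
This is tested by evaluating finitely many fixed polynomials.
\end{proof}

\begin{Theorem}[Algorithm for multiplier ideals 3]\label{alg3}
Let $f_1,\dots,f_r,g\in\Q[x_1,x_2]$ be non-zero polynomials with at most $k$ terms in total.
Then $c_0(\a;g)$ can be computed in deterministic polynomial time.
In particular, the log canonical threshold of $\a$ at the origin, and membership of $g$ in $\J(\a^c)$ at the origin for rational $c$, can be determined in polynomial time.
\end{Theorem}
\begin{proof}
Use a $k$-program with all $b_{hi}\in\{0,1\}$, and add unused variables as before.
We apply Proposition \ref{boxes} (ii) to a modified list of families.
Consider an arc in $(\n\setminus\{0\})^n$ with leading terms $\xi_it^{w_i}$.

Suppose first that the distinct exponent vectors of $f_1,\dots,f_r,g$ have distinct $w$-weights.
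Such arcs belong to the families of boxes $x_i=\xi_it^{w_i}\exp(u_i)$ with $W=(\C^*)^n$, one for each ordering of the exponent vectors.
Here $\Pi$ is defined by $w_i\ge1$ and by the condition that consecutive weights differ by at least $1$.
These families need no test.

Otherwise $(w_1,w_2)$ lies on one of at most $k^2$ rays.
Let $\omega$ be the primitive vector of this ray, and complete it to a basis $\omega,\omega'$ of $\Z^2$.
The substitution $t\mapsto st$ multiplies $\xi_i$ by $s^{w_i}$.
After such a substitution, we have $(\xi_1,\xi_2)=(\zeta^{\omega'_1},\zeta^{\omega'_2})$ for some $\zeta\in\C^*$.
So the arc belongs to a family (\ref{param}) in which $\Pi$ is restricted to the ray and $W$ is restricted to $\xi$ of this form.

It remains to decide whether the restricted set $W$ is empty. Let $\Gamma$ be the set of pairs $(B,\tau)$ for which there is $\theta\in Z(\C)$ with
\[
\mathbf B(\theta)=B,\qquad\mathbf b_{hi}(\theta)=b_{hi},\qquad\gamma_h(\theta)=\tau_h\prod_i\varepsilon_i(\theta)^{b_{hi}}.
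\]
It is constructible and defined over $\Q$. It depends only on the chart and on $b$, for which there are boundedly many possibilities.
So it is a fixed finite union of sets, each defined by equations and one inequation.
We must decide whether
\[
\bigl(B,(\alpha_h\zeta^{\langle a_h,\omega'\rangle})_h\bigr)\in\Gamma
\]
for some $\zeta\in\C^*$.
After substituting and clearing denominators, we obtain boundedly many systems (\ref{system}). Each has boundedly many terms, with coefficients and exponents of polynomial length.
Theorem \ref{univariate} decides them.
\end{proof}

\section{Examples}
The following thresholds are computed directly, without the table $\mathcal T_k$.
They illustrate the roles of the linear programs and of the tests.

\begin{Example}
The polynomial $f=(x+y)^a-(x-y)^b$ needs three additions for all $a,b\ge2$.
Howald's theorem \cite{H2}, applied in the coordinates $x+y$ and $x-y$, gives
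\[
c_0\bigl(f;(x+y)^i(x-y)^j\bigr)=\min\Bigl\{1,\ \frac{i+1}{a}+\frac{j+1}{b}\Bigr\}.
\]
For $(a,b)=(2,5)$, we recover the jumping coefficients $\frac7{10}$ and $\frac9{10}$ found in \cite{S}.
\end{Example}

\begin{Example}
Let $f=(x^a-y^a)(x^b+y^b)$ and $g=x^{a+b}$, with $a,b\ge1$.
Blowing up the origin resolves $f$. This shows that $c_0(f;g)$ is the reciprocal of the largest multiplicity of a linear factor of $f$.
The system $\zeta^a=1$, $\zeta^b=-1$ is solvable if and only if $a/\gcd(a,b)$ is even. Hence
\[
c_0(f;g)=
\begin{cases}
\frac12&\text{if $a/\gcd(a,b)$ is even,}\\
1&\text{otherwise.}
\end{cases}
\]
Thus the outcome of a test can depend on arithmetic properties of the exponents.
\end{Example}

\begin{Example}
Let $e>a>b\ge1$ with $\gcd(a,b)=1$, and let
\[
f=bx^a-ax^by^{a-b}+(a-b)y^a+y^e.
\]
The polynomial $bT^a-aT^b+a-b$ has a double root at $T=1$ and no other multiple root, so $f$ is degenerate.
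After the substitution $x=y(1+u)$, we have $f=y^a(u^2U(u)+y^{e-a})$ with $U(0)\neq0$.
A general box with $\ord y=w$ and $\ord u=\rho$ has
\[
J=2w+\rho,\qquad \ord f=aw+\min\{2\rho,(e-a)w\}.
\]
The transform of $f$ is non-degenerate in $(u,y)$, and it has normal crossings at the other points of the exceptional curve. Therefore
\[
c_0(f;y^q)=\min\Bigl\{1,\ \frac{q+2}{a},\ \frac{2q+4+e-a}{2e}\Bigr\}.
\]
The third number comes from the ray $2\rho=(e-a)w$. It is not visible on the Newton polygon of $f$, and it is smaller than the second exactly when $2(q+2)>a$.
\end{Example}

\end{document}
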